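\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eks}[thm]{Example}
\newcommand{\point}[1]{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm\ #1}\ }
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\overline M}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\vir}{^{\mathrm{vir}}}
\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Legendrian invariants and characteristic numbers\\ of cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
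We determine the characteristic numbers of rational and elliptic plane curves
of every degree and with any number of cusps. This extends the genus $0$ and
$1$ cases of a theorem of Graber, Kock and Pandharipande, which concerns curves
without cusps. The curves are lifted to Legendrian curves in the flag variety.
In genus $0$ their potential is the Legendre transform of a solution of an
associativity equation. In genus $1$ it is given by an explicit formula in
twisted descendant invariants. Both results treat all numbers of cusps at
once, and both are invariant under projective duality.
\end{abstract}

\section*{Introduction}

\topic{Characteristic numbers and cusps.}
The characteristic numbers of a family of plane curves count its members
through general points and tangent to general lines. Graber, Kock and
Pandharipande \cite[Theorem 4.1.4]{GKP} determine them in genus $0$, $1$ and
$2$ by comparison with descendant invariants of $\PP^2$. Their curves are
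immersed. In the problem studied by Zeuthen \cite{Zeuthen} one also prescribes
the number $\kappa$ of cusps, or equivalently the class
\[
\check d=2d+2g-2-\kappa .
\]
We solve this larger problem for $g=0$ and $g=1$, for all $d$ and $\kappa$.

Zeuthen treated degrees up to $4$. For cuspidal cubics see also
Kleiman--Speiser \cite{KS}. Rational curves with one cusp were counted by
Pandharipande \cite{P} and Ernstr\"om--Kennedy \cite{EK}, the latter using the
flag variety. Ganor--Shustin \cite{GS} count unicuspidal curves of any genus
through points. Kazarian's formulas \cite{Kaz} concern a fixed collection of
singularities in large degree. We know of no published recursion that covers
all numbers of cusps, even in genus $0$.

\topic{Legendrian curves.}
A plane curve of degree $d$ and class $\check d$ lifts to a Legendrian curve of
bidegree $(d,\check d)$ in the variety $Y$ of flags. The lift is smooth over an
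ordinary cusp, so cusps need not be imposed as conditions: the homology class
records them. The Legendrian stable maps are the zeros of a section of a vector
bundle, and its Euler class defines virtual characteristic numbers. For
rational contact curves in $\PP^3$ this Euler class was used by
Levcovitz--Vainsencher \cite{LV}, and Muratore \cite{Mur} separated its
reducible contributions by graphs.

\topic{Rational curves.}
Let $s,t$ record degree and class, and let $u,v,w$ record point, line and flag
conditions. The virtual genus $0$ potential $F$ is determined by an
associativity equation (Proposition~\ref{wdvv}). The enumerative potential
$G^{(0)}$ is obtained from it by
\[
G^{(0)}(s+F_v,\;t+F_u,\;u+F_t,\;v+F_s,\;w)=F+F_sF_v+F_tF_u .
\]

\topic{Elliptic curves.}
In genus $1$ the virtual numbers have three further kinds of contribution:
contracted elliptic curves, singular Legendrian curves of arithmetic genus
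$1$, and double covers of lines in either plane. We evaluate all of them. The
result is Theorem~\ref{main}. The overall plan, to list the spurious solutions
and then identify their potentials, is that of \cite{GKP}.

We have not extended the genus $2$ case of \cite{GKP} to cuspidal curves. There
the double covers form families of excess dimension, which our arguments do not
handle.

\section{Legendrian invariants}

\subsection{Preliminaries}

\point{Set-up.}
We work over $\mathbb C$. Let $Y\subset\PP^2\times\check\PP^2$ be the flag
variety, with hyperplane classes $h,\check h$, and let $L=\OO(1,1)$. Line
bundles and their first Chern classes are denoted by the same letter. The
contact form $\alpha\in H^0(\Omega_Y\otimes L)$ has kernel $\xi$, and
$d\alpha$ identifies $\det\xi$ with $L$. The Chern roots of $\xi$ are
$2h-\check h$ and $2\check h-h$. Put $c_2=c_2(\xi)$. In ordinary cohomology
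$c_2=L^2$, but we keep these classes apart because they differ equivariantly.

A curve is \emph{Legendrian} if $\alpha$ vanishes on its smooth locus. The
integral Legendrian curves are the lifts of integral plane curves and the
fibres of $Y\to\PP^2$. We call those of class $(1,0)$ \emph{lines} and those
of class $(0,1)$ \emph{pencils}. For $\beta=(d,\check d)$ put
$\ell=d+\check d$.

\point{Potentials.}\label{pot}
Put
\[
\gamma=s\,h+t\,\check h+u\,h^2+v\,\check h^2+w\,[\mathrm{pt}] .
\]
For a family of $1$-cycles in $Y$, let $\mu(\gamma)$ be the class on the base
obtained by integrating $\gamma$ along the cycles. The \emph{potential} of a
homology class on the Chow variety of $Y$ is the integral of $\exp\mu(\gamma)$
over it.

The classes $h^2$, $\check h^2$ and $[\mathrm{pt}]$ are those of a pencil, a
line and a point of $Y$. A lifted curve meets these when the plane curve passes
through a point, is tangent to a line, or is tangent to a line at a given
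point. Since $Y$ is homogeneous, Kleiman's theorem applies. The potential of a
family counts the members that satisfy general conditions. These members are
transverse solutions, and they avoid any given proper closed subset of the
family.

\point{Virtual potentials.}
On a stack of stable maps to $Y$ of class $\beta>0$, with universal curve $\pi$
and universal map $f$, let
\[
\EE=\pi_*(\omega_\pi\otimes f^*L).
\]
This is a vector bundle of rank $\ell+g-1$. Its section $f^*\alpha$ vanishes
exactly at the maps with Legendrian image. Define
\begin{align*}
F^{(g)}&=\sum_{\beta>0}\int_{[\M_{g,0}(Y,\beta)]\vir}e(\EE)\exp\mu(\gamma),
\qquad F=F^{(0)},\\
J_i&=\sum_{\beta>0}\mathrm{ev}_*\big(\psi^i\,e(\EE)\exp\mu(\gamma)\cap
[\M_{0,1}(Y,\beta)]\big)\ \in H^*(Y).
\end{align*}
The class $e(\EE)\cap[\M_{g,0}(Y,\beta)]\vir$ has dimension $\ell+1-g$. As
$\psi$ comes from the one-pointed space, it is the modified psi class of
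\cite{GKP}. All these series are computed by the virtual localization formula
\cite{GP}.

The series $J_0$ is the gradient of $F$ for the Poincar\'e pairing:
\[
J_0=\nabla F=F_w+F_v\,h+F_u\,\check h+F_t\,h^2+F_s\,\check h^2 .
\]

\subsection{The recursion in genus zero}

\begin{prop}\label{wdvv}
For $a_1,\dots,a_4\in H^*(Y)$, the expression
\[
F_{(a_1a_2)a_3a_4}+F_{a_1a_2(a_3a_4)}
+\int_Y L\cdot\nabla F_{a_1a_2}\cdot\nabla F_{a_3a_4}
\]
is symmetric in the $a_i$. Here subscripts are directional derivatives and
parentheses are cup products. These equations determine $F$ from its terms
with $\ell\le3$.
\end{prop}

\begin{proof}
The bundle $\EE$ is compatible with forgetting marks. On a boundary divisor
with two sides of positive degree, the residue at the node gives an exact
sequence
\[
0\to\EE'\oplus\EE''\to\EE\to\mathrm{ev}^*L\to0 .
\]
The equivalence of the boundary points of $\M_{0,4}$ now gives the equations.
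Since $H^*(Y)$ is generated by divisors, the reconstruction argument of
Kontsevich--Manin \cite{KM} reduces every invariant to those with at most two
insertions of codimension $\ge2$. For these, $\ell+1\le4$.
\end{proof}

\section{Spurious components}

\subsection{Dimension counts}

A \emph{tree} is a connected nodal Legendrian curve of arithmetic genus $0$. In
local coordinates with $\alpha=dz-p\,dx$, we say that a singular point has type
$A_1,A_2,A_3$ or $D_4$ if its projection to the $(x,p)$-plane is a node, a
cusp, a tacnode or an ordinary triple point. These are singularities in $Y$,
not in $\PP^2$.

\begin{prop}\label{list}
Let $S$ be an irreducible variety of connected Legendrian cycles of class
$\beta$, with $\dim S\ge\ell$. Then either its general member is a tree and
$\dim S\le\ell+1$, or $\dim S=\ell$ and the general member has one of the
following types.
\begin{itemize}
\item[$(G)$] A smooth elliptic curve with trees attached.
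\item[$(A_1)$] A nodal curve of arithmetic genus $1$ with rational components.
\item[$(A_2)$] A reduced curve of arithmetic genus $1$ with one point of type
$A_2$, and otherwise only nodes. Types $(A_3)$ and $(D_4)$ are defined in the
same way.
\item[$(M_m)$] A tree in which one line or pencil, meeting $m$ other
components, is doubled.
\end{itemize}
In all cases the support is locally isomorphic to its $(x,p)$-projection.
\end{prop}

\begin{proof}
Suppose first that the general member $C$ is reduced. Shrink $S$ so that the
normalizations form a smooth family, in which the singular points, their
multiplicities and the tangencies of their branches persist. A tangent vector
to $S$ gives a vector field $\vartheta$ along the normalization map $f$, and
hence a section $\alpha(\vartheta)$ of $f^*L$. Cartan's formula gives
\begin{equation}\label{cartan}
d\big(\alpha(\vartheta)\big)=-d\alpha(\vartheta,df).
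\end{equation}
As $d\alpha$ is nondegenerate on $\xi$, the section $\alpha(\vartheta)$
determines the tangent vector.

Consider a singular point with $r$ branches, with parameters $q_i$ and
multiplicities $m_i$. Put $m=\sum m_i$ and $n_i=2m_i$. If two smooth branches
are tangent, choose one such pair, take their tangent as the $x$-axis, and put
$n_i=3$ for these two. By subtracting a local contact vector field we can make
$\vartheta$ fix the point and the chosen tangent. This changes
$\alpha(\vartheta)$ by a function on $Y$, and then by \eqref{cartan} it
vanishes to order $n_i$ on the $i$th branch. So the original
$\alpha(\vartheta)$ lies in the ring
\[
\OO'=\OO_C+I,\qquad I=\textstyle\bigoplus_i q_i^{n_i}\mathbb C\{q_i\}.
\]
These rings define a connected partial normalization $C'$ of $C$, and
$h^0(C',L)\ge\dim S\ge\ell$.

We apply Castelnuovo's argument. Let $\Gamma$ be a general hyperplane section
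of $C'$, consisting of $\ell$ points. The image of $H^0(C',L)$ in
$H^0(\OO_\Gamma)$ has codimension at most $1$, has no base points, and
separates points. Hence $H^0(C',L^j)\to H^0(\OO_\Gamma)$ is onto for $j\ge2$.
Riemann--Roch gives
\[
p_a(C')=\ell+1-h^0(C',L)\le1 .
\]

Modulo $I$, the ring $\OO_C$ is spanned by $1,x,p$, together with $x^2$ if a
pair was chosen. So the colength $\delta'$ of $\OO'$ in its normalization is at
least $2m-3$, or at least $2m-2$ if a pair was chosen. It is larger if these
generators are dependent. The point contributes $\delta'-r+1$ to $p_a(C')$,
beyond the geometric genera and the loops. This contribution is $0$ for $A_1$,
it is $1$ for $A_2,A_3,D_4$, and it is at least $2$ in all other cases. For
these four types $I$ lies in the conductor of the $(x,p)$-projection. So
$C'=C$, and the assertions follow in the reduced case.

If the general cycle is not reduced, apply the bound just proved to its
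support. The support must be a tree of degree $\ell-1$, which gives type
$(M_m)$.
\end{proof}

\subsection{Transversality}

\begin{lemma}\label{trans}
Let $C$ be a tree, or a curve of one of the reduced types in
Proposition~\ref{list}. On the Hilbert scheme of $Y$, the zero scheme of the
section $\alpha|_C\in H^0(\omega_C\otimes L)$ is smooth at $C$, of the expected
dimension $\ell+1-p_a(C)$. Its tangent space is $H^0(C,L)$.
\end{lemma}

\begin{proof}
Near a singular point, the $(x,p)$-projection is quasi-homogeneous. Let
$\mathsf e$ be its Euler field, normalized so that $x$ and $p$ have total
weight $1$. Moser's argument, applied with multiples of $\mathsf e$, makes the
area form standard without moving the curve. So there are coordinates with
\[
\alpha=dz+\iota_{\mathsf e}(dx\wedge dp),\qquad C\subset\{z=0\}.
\]
A tangent vector to the zero scheme gives a normal field $\vartheta$ on the
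smooth locus of $C$. It satisfies \eqref{cartan}, and $\vartheta(z)\in\OO_C$.
Put $H=\alpha(\vartheta)$, a meromorphic function on the normalization.
Evaluating \eqref{cartan} on $\mathsf e$ gives
\[
\vartheta(z)=H-\mathsf e(H).
\]
So the components of $H$ of weight $\ne1$ lie in $\OO_C$. The component of
weight $1$ has order $2,5,3,2$ on each branch for $A_1,A_2,A_3,D_4$
respectively, so it lies in the conductor. Thus the tangent space injects into
$H^0(C,L)$, which has the expected dimension.
\end{proof}

The sections of $L|_C$ are locally induced by contact vector fields. So these
deformations of $C$ preserve its singularities.

\point{Integral curves.}
Let $g\le1$. Every component of the family of integral Legendrian curves of
class $\beta$ and geometric genus $g$ has dimension at least $\ell+1-g$, by
counting equations. By Proposition~\ref{list} equality holds, and the general
member $C$ is smooth in $Y$.

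The plane image of $C$ has only nodes and ordinary cusps. Indeed, apart from
lines and conics we have $\ell\ge6+2g$, so the first-order deformations
$H^0(C,L)$ separate subschemes of length $6$. Hence a branch of multiplicity
$\ge3$, a triple point, or a cusp lying on another branch does not persist.
Tangent branches and higher double cusps would be singular points of $C$.

\section{Characteristic numbers of plane curves with cusps}

\subsection{Notation and main result}

\point{The characteristic number potential.}
Let $N^{(g)}_{d,\check d}(a,b,c)$ be the number of integral plane curves of
genus $g$, degree $d$ and class $\check d$ satisfying $a$ point, $b$ line and
$c$ flag conditions in general position. Here $a+b+2c=d+\check d+1-g$. Put
\[
G^{(g)}=\sum e^{ds+\check dt}\,\frac{u^a}{a!}\frac{v^b}{b!}\frac{w^c}{c!}\,
N^{(g)}_{d,\check d}(a,b,c).
\]
In genus $0$ we include the pencils. The terms of $G^{(0)}$ with $\ell\le3$ are
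then
\begin{equation}\label{initial}
e^s\big(\tfrac12u^2+w\big)+e^t\big(\tfrac12v^2+w\big).
\end{equation}

\point{Attaching trees.}
For a series $Z(\gamma)$ put $Z^\sharp=Z(\gamma+J_0)$. This is the substitution
\[
s^\sharp=s+F_v,\qquad t^\sharp=t+F_u,\qquad u^\sharp=u+F_t,\qquad
v^\sharp=v+F_s,\qquad w^\sharp=w .
\]
It is invertible, by induction on $\ell$. Let $\Jac$ be its Jacobian
determinant. Put
\[
R(y)=\frac12\sum_{m=0}^4\Big(-\frac32\Big)^{4-m}\frac{y^m}{m!}.
\]
Let $E$ be the coefficient of $\eta^2$ in
\[
\exp\big(2s^\sharp+2u^\sharp\eta+2w\eta^2\big)\,R(F_v+F_t\,\eta).
\]
Let $\check E$ be obtained from $E$ by exchanging $s\leftrightarrow t$ and
$u\leftrightarrow v$.

\begin{thm}\label{main}
The characteristic numbers of plane curves of genus $0$ and $1$, of every
degree and class, are given by the following formulas.
\begin{enumerate}
\item[0.] $(G^{(0)})^\sharp=F+\frac12\int_YJ_0^2$.
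\item[1.] $(G^{(1)})^\sharp=\Phi-E-\check E$, where
\begin{align*}
\Phi=F^{(1)}-\tfrac12\log\Jac
&+\frac1{24}\int_Y\Big((13L^2+35c_2)J_0+47LJ_1+35J_2\Big)\\
&-\int_Y\Big(\frac{107}{48}LJ_0^2+\frac52J_0J_1\Big)+\int_YJ_0^3 .
\end{align*}
\end{enumerate}
\end{thm}

Part 0 and \eqref{initial} supply the initial values for
Proposition~\ref{wdvv}. The terms with $\check d=2d+2g-2$ are the numbers of
\cite{GKP}. The proof occupies the rest of the paper.

\begin{eks}
In class $(3,3)$ with seven point conditions, the virtual genus $0$ number is
$66$. Of these, $42$ consist of a conic, a line, and the pencil at one of their
intersection points. This leaves the classical $24$ cuspidal cubics.

In class $(4,3)$ with eight point conditions, the virtual number is $8410$.
There are $2256$ reducible solutions containing a cuspidal cubic, $4074$
containing a conic, and $1680$ containing four lines. This leaves the classical
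$400$ quartics with three cusps.
\end{eks}

\subsection{Genus 0}

Impose general conditions of total codimension $\ell+1$. By
Proposition~\ref{list}, every connected Legendrian cycle satisfying them is a
tree. The only genus $0$ stable map with this cycle is the inclusion, and it
counts once by Lemma~\ref{trans}. So $F$ is the potential of trees, and $J_0$
is the evaluation class of pointed trees.

The family of pointed trees is invariant under $\mathrm{PGL}_3$, so it meets
any other family generically transversely in $Y$. Therefore $\sharp$ attaches
trees to a family in all possible ways. In particular $(G^{(0)})^\sharp$ counts
trees with a chosen component, and $\frac12\int J_0^2$ counts trees with a
chosen node. A tree has one more component than it has nodes. This proves
part 0.

Choosing the component that carries the mark also gives
$J_0=(\nabla G^{(0)})^\sharp$. Let $\mathcal H$ be the Hessian endomorphism of
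$G^{(0)}$ at $\gamma+J_0$. Then $\Jac=\det(1-\mathcal H)^{-1}$, so
\begin{equation}\label{necklace}
\tfrac12\log\Jac=\sum_{k\ge1}\frac1{2k}\operatorname{tr}\mathcal H^k .
\end{equation}

\subsection{Genus 1: contracted curves}\label{ghost}

Let $\bA_1,\bA_2,\bA_3,\bD_4$ be the potentials of the $\ell$-dimensional
families in Proposition~\ref{list}, summed over $\beta$. Write $\equiv$ for
equality modulo the potentials of families of type $(M_m)$.

Each identity below is proved for the underlying $\ell$-dimensional classes on
the Chow variety. The sections used to localize these classes are
$\mathrm{PGL}_3$-invariant, so the identities also hold equivariantly.

\point{The reduced potential.}
We use the Vakil--Zinger modification \cite{VZ}, in the form given by Hu--Li
\cite{HL} and Ranganathan--Santos-Parker--Wise \cite{RSW}. It is a smooth
modification of the stack of weighted genus $1$ curves, obtained by blowing up
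monomial ideals in the node parameters. It has the following properties.

The curves whose minimal genus $1$ subcurve has degree $0$ form a divisor
$\Theta$. There is a family $\bar C$ of Gorenstein genus $1$ curves, equal to
the universal curve $C$ off $\Theta$. Over $\Theta$ it is obtained, after
inserting rational bridges, by contracting a subcurve of degree $0$ to an
elliptic $r$-fold point. At least one branch there has positive degree. For
$r=1,2,3$ this point is $A_2,A_3,D_4$. If $\lambda$ and $\tau$ are the Hodge
classes of $C$ and $\bar C$, then $\Theta=\tau-\lambda$.

Pull $\M_{1,0}(Y,\beta)$ back to this modification. Near $\Theta$, the
obstructions come from the three local coordinates of $Y$ on the contracted
subcurve. The space of maps is locally cut out of a smooth stack by
$\theta\sigma=0$. Here $\theta$ is the equation of $\Theta$, and $\sigma$ is a
section of $T_Y\otimes\tau^{-1}$ which vanishes when the map factors through
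$\bar C$. This last condition is a linear relation among the derivatives of the
map on the $r$ branches.

The maps that factor through $\bar C$ carry the virtual class defined by
$\sigma$. Let $F\red$ be the potential defined by this class and the Euler
class of $\bar\EE=\pi_*(\omega_{\bar C}\otimes L)$.

The next lemma is Zinger's comparison \cite{Z} for the total space of $L^{-1}$.
We derive the form we need.

\begin{lemma}\label{zinger}
$\displaystyle F^{(1)}=F\red+\frac1{24}\int_Y\Big(J_2+LJ_1+(c_2-L^2)J_0
-\tfrac12LJ_0^2\Big)$.
\end{lemma}

\begin{proof}
On $\Theta$ put $\EE'=\EE/(\lambda\otimes L)$, where $L$ is taken at the image
of the contracted subcurve. Where the map factors, $\EE'$ is a subbundle of
$\bar\EE$ with quotient $\tau\otimes L$. Put
\[
P(x)=c_3(T_Y\otimes x^{-1})(L+x)=(x^2-Lx+c_2)(L^2-x^2).
\]
By the residual intersection formula, the two classes differ by
\[
\frac{P(\lambda)-P(\tau)}{\tau-\lambda}\;e(\EE')\cap[\Theta].
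\]
Powers of $\Theta$ push forward to Segre classes of a monomial ideal. These are
universal sums of boundary strata decorated by psi classes at the nodes.

Consider a stratum with $r$ curves of positive degree attached to the
contracted subcurve. There $e(\EE')=L^{r-1}\prod e(\EE_i)$. Integrating over
the moduli of the contracted subcurve leaves this class times a polynomial of
degree $4-2r$. So only $r=1$ and $r=2$ contribute.

For $r=1$ we have $\tau=-\psi$. The coefficient of $\lambda$ is
$\psi^2+L\psi+c_2-L^2$, and $\int_{\M_{1,1}}\lambda=\frac1{24}$. For $r=2$ we
get a universal constant times $\frac12\int LJ_0^2$. The constant is
$-\frac1{24}$, as is forced by the vanishing of $F\red$ in class $(1,1)$. This
direct calculation is made in \ref{total}.
\end{proof}

\begin{lemma}\label{reduced}
$F\red\equiv(G^{(1)})^\sharp+\bA_1+\bA_2+\bA_3+\bD_4$.
\end{lemma}

\begin{proof}
Impose $\ell$ general conditions and use Proposition~\ref{list}. A genus $1$
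subcurve contracted to a smooth point or a node violates the factorization
condition, since the derivatives there are independent. So trees do not occur.
For a curve $C$ of one of the reduced types, the same observation shows that
$\bar C\to C$ is an isomorphism. Near this fibre, the space of factorizing maps
is therefore proper over the Hilbert scheme of $Y$, and $\bar\EE$ and its
section are pulled back from there.

We have $H^1(C,T_Y)=0$. Otherwise, since $T_Y$ is globally generated, a nonzero
element of $\mathfrak{sl}_3^*$ would lie in $T_Y^*$ all along the minimal genus
$1$ subcurve. This subcurve would then lie in a Springer fibre, which is a
point or the union of a line and a pencil.

So both spaces are unobstructed and the morphism between them is birational. By
Lemma~\ref{trans}, the curve $C$ counts once.
\end{proof}

\subsection{Genus 1: singular curves}\label{singular}

We express $\bA_1,\bA_2,\bA_3,\bD_4$ through genus $0$ invariants. Impose
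$\ell$ general conditions on Legendrian stable maps of genus $0$. Away from
type $(M_m)$ the solutions form a curve. Let $B$ be its normalization. Its
general points are trees.

\point{Local structure.}\label{local}
Over a curve of type $(A_1)$, the genus $0$ maps normalize one node of the
loop. They are immersions, and the proof of Lemma~\ref{trans} applies to them.
Over a curve $C$ of type $(A_2)$, $(A_3)$ or $(D_4)$ there is exactly one genus
$0$ map. We introduce the following parameters near it.

For $(A_2)$, the map normalizes the cusp. Let $\epsilon$ be the value of $dp$
at the zero of $dx$. For $(A_3)$, the two branches are glued at a node. Let
$\delta$ be its smoothing parameter, and let $\epsilon$ be $d\alpha$ evaluated
on the linear terms of the two branches. For $(D_4)$, the three branches are
attached to a contracted $\PP^1$ at points $\zeta_i$. Let
$\delta_1,\delta_2,\delta_3$ be the smoothing parameters.

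Among the Legendrian equations are the periods of $p\,dx$ around the new nodes.
There are $0,1,2$ independent periods respectively, and they vanish to second
order. A tangent vector that kills the parameters has
$\alpha(\vartheta)\in H^0(C,L)$, by the calculation in
Proposition~\ref{list}, and it is determined by this section. As
$h^0(C,L)=\ell$, a dimension count shows that the other equations are
transverse, and that the parameters are independent on their zero locus.

For $(A_3)$ the period is a unit times $\delta(\epsilon+O(\delta))$. So $B$ has
two branches here. The node persists on one of them and is smoothed on the
other.

For $(D_4)$, let $a_i$ be the tangent vectors of the branches. On the
contracted component,
\[
(x,p)=\sum_i\frac{\delta_ia_i}{\zeta-\zeta_i}+O(\delta^2).
\]
The periods begin with the quadrics
$\delta_i\sum_{j\neq i}\delta_j\,d\alpha(a_i,a_j)/(\zeta_i-\zeta_j)^2$. These
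have four reduced common zeros in $\PP^2$, so $B$ has four branches. Three
correspond to the coordinate points. On each of these, one component meets the
other two at points that collide transversely. On the fourth, all three nodes
are smoothed.

In each case there is thus one branch of $B$ on which the curve becomes locally
smooth. After a linear change of coordinates, its terms of lowest weight are as
follows.
\[
\begin{array}{c|c|c|c|c}
 & (x,p) & \text{weights of }x,p & \text{weight $n$ of the base} &
 \text{branches }r\\ \hline
A_2 & (q^2,\ q^3+\epsilon q) & 2,3 & 2 & 1\\
A_3 & (q+q',\ q^2-q'^2),\quad qq'=\delta & 1,2 & 2 & 2\\
D_4 & \delta\,(\zeta,\zeta^2)/(\zeta^3-1) & 1,1 & 1 & 3
\end{array}
\]
Off the central fibre, each of these plane curves is immersed with one node,
and $z=\int p\,dx$ takes different values on the two branches of the node. So
the Legendrian curves in the models are embedded.

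\point{Two local numbers.}\label{numbers}
After a base change, the components of the general tree give families
$\mathcal C_i\to B$ of unmarked stable maps. Let $\omega_i$ be their dualizing
sheaves. The \emph{ramification number} $\int c_2(\xi\otimes\omega_i)$ is
localized at the zeros of $df$. The \emph{double point number} is
\[
\int_{\mathcal C_i\times_B\mathcal C_i}(f\times f)^*[\Delta_Y]
-\int_{\mathcal C_i}L(L+\omega_i).
\]
On the two-pointed space, the divisor where the marks coincide contributes
\[
c_2(T_Y-\omega_i^{-1})=c_2(\xi\otimes\omega_i)+L(L+\omega_i)
\]
to the first integral. So the double point number is localized at the double
points and the zeros of $df$.

We compute the local contributions by weights, as in Rim\'anyi's restriction
method \cite{R}. Rescaling deforms each branch in \ref{local} to its model. The
supports of the two classes stay compact, because the models are embedded off
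the central fibre. So the local numbers can be computed equivariantly on the
models.

The equivariant integrals of $1,\omega,\omega^2$ along the fibres are
$r$, $r-2$ and $\varepsilon$, where $\varepsilon=1$ for $r=1$ and
$\varepsilon=0$ otherwise. Writing $L,c_2$ for their weights, the two local
numbers are
\[
\frac{c_2r+L(r-2)+\varepsilon}{n}
\qquad\text{and}\qquad
\frac{c_2Lr^2-L^2r-L(r-2)}{n}.
\]
For $A_2,A_3,D_4$ the ramification numbers are therefore $1,2,5$, and the
double point numbers are $5,3,4$.

\begin{prop}\label{four}
\begin{align}
\tfrac16\textstyle\int J_0^3&\equiv\bD_4,\label{e1}\\
\textstyle\int\big(J_0J_1+\tfrac12LJ_0^2\big)&\equiv\bA_3+6\bD_4,\label{e2}\\
\textstyle\int\big(J_2+LJ_1+c_2J_0-\tfrac12LJ_0^2\big)
&\equiv\bA_2+3\bA_3+8\bD_4,\label{e3}\\
\tfrac12\log\Jac-\tfrac12\textstyle\int\big(L^2J_0+LJ_1-\tfrac12LJ_0^2\big)
&\equiv\bA_1+\tfrac52\bA_2+3\bA_3+4\bD_4.\label{e4}
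\end{align}
\end{prop}

\begin{proof}
The left side of \eqref{e1} counts three trees through one point. This proves
\eqref{e1}.

For the other identities, $\sum_{\rm nodes}$ denotes the sum over the
persistent nodes of the family on $B$, followed by integration over $B$. Thus
$\frac12\int LJ_0^2\equiv\sum_{\rm nodes}L$. At a node joining $\mathcal C_i$
and $\mathcal C_j$, evaluating $d\alpha$ on the two derivatives gives a section
of $L\otimes\omega_i\otimes\omega_j$. By \ref{local} it has simple zeros, at
the curves of type $(A_3)$. Hence
\begin{equation}\label{tang}
\textstyle\sum_{\rm nodes}(L+\omega_i+\omega_j)\equiv\bA_3 .
\end{equation}
The whole stable family is obtained by blowing up the points of the
$\mathcal C_i$ where two node sections collide, and then gluing. Each curve of
type $(D_4)$ gives three collisions.

The left side of \eqref{e2} is $\sum_{\rm nodes}(L+\psi+\psi')$. It exceeds
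\eqref{tang} by $2$ for each collision. This proves \eqref{e2}.

The first three terms of \eqref{e3} give $c_2(\xi\otimes\omega)$ on the whole
family. Twisting $\omega_i$ by a node section adds $L+\omega_i$ along that
section, and each collision adds $1$. So the left side of \eqref{e3} is the sum
of the ramification numbers, of \eqref{tang}, and of the number of collisions.
This is
\[
(\bA_2+2\bA_3+5\bD_4)+\bA_3+3\bD_4 .
\]

For \eqref{e4} we use \eqref{necklace}. Its $k$th term counts cycles of $k$
curves, each in the closure of the integral rational curves, with trees
attached. A curve of type $(A_1)$ whose loop has $k$ components counts once in
this term. The intersection is transverse since $h^0(C,L)=\ell$. The other
contributions are as follows.

For $k=1$, by \ref{numbers}, they are
\[
\tfrac12\textstyle\sum_i\int L(L+\omega_i)+\tfrac12(5\bA_2+3\bA_3+4\bD_4),
\]
and
$\sum_i\int L(L+\omega_i)\equiv\int(L^2J_0+LJ_1)-2\sum_{\rm nodes}L$.

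For $k=2$, the two meeting points can coincide. This gives the excess term
$\frac12\sum_{\rm nodes}(2L+\omega_i+\omega_j)$. There is also a residual point
at each curve of type $(A_3)$. There the branches are, to leading order, $p=0$
and $p=x^2+\epsilon x$. The residual equations are $x+\epsilon=0$ and
$x^2/3+\epsilon x/2=0$, which have length $2$. This contributes
$\frac12\cdot2\bA_3$.

For $k=3$, the triangle can shrink to a point of type $D_4$. Two of the three
incidences are transverse conditions. The third says that the triangle in the
$(x,p)$-plane has area zero, and the area vanishes to order $2$. This
contributes $2\bD_4$.

For $k\ge4$ there is nothing further, by Proposition~\ref{list}. Adding these
contributions and using \eqref{tang} gives \eqref{e4}.
\end{proof}

To the identity of Lemma~\ref{reduced}, add $6$ times \eqref{e1}, $-\frac52$
times \eqref{e2}, $\frac32$ times \eqref{e3} and $-1$ times \eqref{e4}. All the
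singular types cancel. By Lemma~\ref{zinger} the result is
\begin{equation}\label{almost}
\Phi\equiv(G^{(1)})^\sharp .
\end{equation}

\section{Double lines}

It remains to find the contributions of type $(M_m)$ to \eqref{almost}. By
duality we may suppose that the doubled component is a line $K$.

\subsection{Reduction to pencils}

Let $\mathbb C^*$ act on $\PP^2$, fixing the image of $K$ pointwise. Along
$K\subset Y$ there are local coordinates with $K=\{p=z=0\}$ and
$\alpha=dz-p\,dx$, in which $x$ has weight $0$ and $p,z$ have weight $1$. The
pencils meeting $K$ are invariant.

\begin{lemma}\label{universal}
The coefficient in $\Phi-(G^{(1)})^\sharp$ of an $\ell$-dimensional family of
type $(M_m)$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $C=2K+T_1+\dots+T_m$ be a general member, where the $T_i$ are trees. The
$T_i$ can be translated independently, so the points $x_i=K\cap T_i$ are
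general.

The coefficient is a finite sum of localized intersection numbers. They are the
contributions of the fibres over $C$ to the classes used in
Sections~\ref{ghost} and~\ref{singular}. These are the reduced class, the
vertical parts of the genus $0$ virtual classes, and the zero, collision and
residual schemes of Proposition~\ref{four}. In each fibre the sources consist
of the $T_i$ and a part of degree $2$ over $K$. All these schemes are supported
over $K$, because the $T_i$ are disjoint embedded trees.

By Lemma~\ref{trans} each $T_i$ is unobstructed, and it can be displaced at
$x_i$ in the $z$-direction. So its equations can be solved by the implicit
function theorem. Transversely to the family, what remains of $T_i$ is this
displacement, a coordinate for each mark or attaching point on it, and the
smoothing parameters of the attaching nodes.

We now deform to the normal cone. Multiply these coordinates, and the
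$(p,z)$-components of the part over $K$, by a parameter $\epsilon$. Divide
$\alpha$, and the equations in the $(p,z)$-directions, by $\epsilon$. The
modification of Section~\ref{ghost} is monomial, so it is unchanged. At
$\epsilon=0$ the equations become linear in the rescaled coordinates.

Near $K$, the tree $T_i$ has equations $x=x_i+O(p)$ and $z=O(p^2)$. So it tends
to the pencil through $x_i$. The limit is therefore the same problem for the
cycle consisting of $2K$ and these $m$ pencils, a problem which is itself
invariant under the rescaling.

That cycle is general of type $(M_m)$ in class $(2,m)$. By
Proposition~\ref{list}, the supports of the localized classes remain isolated
over it. The horizontal genus $0$ components of the limit are families of
trees. They are generically reduced and their nodes persist under deformation,
so the decompositions used in Section~\ref{singular} specialize. Conservation
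of number completes the proof.
\end{proof}

Call this coefficient $\rho_m$.

\subsection{Localization}

We compute $\rho_m$ in class $(2,m)$, setting the equivariant parameter equal
to $1$. The normal bundle of $K$ is trivial with weights $1,1$, and
\[
L|_K=1+h,\qquad c_2|_K=2h .
\]
At a general fixed cycle, consisting of $2K$ and $m$ pencils, the family
$(M_m)$ has equivariant multiplicity $1$. So $\rho_m$ is the contribution to
$\Phi$, in the localization formula \cite{GP}, of the fixed maps with this
cycle.

The other fixed point of each pencil contributes nothing. There $L=0$ and
$\psi^2+c_2=0$. An elliptic tail there has a factor $L^2$, the diagonal has a
factor $L$, and the linear term of $\Phi$ reduces to a multiple of
$\psi^2+c_2$.

A pencil attached at a given point of $K$ contributes the insertion
$h/(1-\psi)$. So a connected fixed map of genus $g$ and degree $k$ over $K$,
with $m$ pencils, contributes
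\begin{equation}\label{integral}
\int_{[\M_{g,0}(K,k)]\vir}(1-2\lambda)\,c(\EE)\,b^m,\qquad
b=\pi_*\Big(\frac h{1-\omega}\Big),
\end{equation}
with $\lambda=0$ in genus $0$. We record it with the factor $Q^ky^m/m!$, and we
work modulo $Q^3$. Put $D=y\,\partial_y$.

\point{Genus $0$.}
On $\M_{0,0}(K,2)$ let $\tau$ be half the class of a branching condition. Then
$\int\tau^2=\frac18$ and $\omega=\tau-h$. Hence $c(\EE)=1+\tau$ and
$b=2/(1-\tau)$. The series of the integrals \eqref{integral}, without and with
an extra factor $\tau$, are
\[
A=e^{2y}\big(\tfrac14y^2+\tfrac12y\big),\qquad
A'=e^{2y}\big(\tfrac14y+\tfrac18\big).
\]
Including a single pencil, the local form of $F$ is $\phi=y+Qe^y+Q^2A$. At a
further mark over $K$, the class $\psi$ is the dualizing sheaf twisted by the
attaching points. On an attached pencil it has weight $0$ at the node, and on a
single pencil it has weight $-1$. This gives
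\begin{align*}
J_0|_K&=Qe^y+2Q^2A+h\,D\phi,\\
J_1|_K&=2Q^2A'+h\big(-y+Q(y-2)e^y+Q^2(D-2)A\big),\\
\textstyle\int_KJ_2&=y+Q^2(D-4)A',\\
\Jac&=(1+Q\partial_QD\phi)^2-\big((Q\partial_Q)^2\phi\big)\,D^2\phi .
\end{align*}

\point{Genus $1$.}
For $k=1,2$, the virtual class of $\M_{1,0}(K,k)$ is the sum of the fundamental
classes of its components. One component parametrizes maps with an elliptic
tail. Let $h_*$ and $\psi_*$ be the classes at the attaching point. On this
component $c(\EE)$ gains a factor $1+h_*+\lambda$, and $b$ gains a term
$h_*\big(1+\lambda+1/(1-\psi_*)\big)$. So it contributes $-\frac1{24}(2k+m)$
times the genus $0$ integral. In total this is
\begin{equation}\label{tails}
-\tfrac1{24}\big(Q(2+y)e^y+Q^2(4+D)A\big).
\end{equation}

For $k=2$ there is also the main component, which we replace by the space of
admissible covers. This maps birationally to the stack $W$ of double covers
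given by nonzero binary quartics. The Hodge class $\tau$ of $W$ has
$\int_W\tau^4=\frac1{32}$.

The divisor $\Theta=\tau-\lambda$ lies over the quartics with a triple root.
Let $\Sigma$ be the normalization of that locus, and let $h_*$ be the class of
the position of the root. Then $\int_\Sigma\tau^2=\frac34$ and
$\int_\Sigma\tau h_*=\frac14$. The classes $\lambda$, $\Theta$ and
$\lambda\Theta$ push forward to $\tau$, $0$ and $\frac1{24}[\Sigma]$.

On the universal curve, $\omega$ is $\tau$ minus the divisor of contracted
subcurves. Consequently
\[
c(\EE)=(1+\tau)^2\Big(1-\frac{\Theta}{1+\tau+h_*}\Big).
\]
Moreover $b$ differs from $b_0=2/(1-\tau)$ by $-h_*/(1-\tau)$ times the class
$\sum_i\kappa_i$ on $\Theta$, formed from the kappa classes of the contracted
subcurve. This subcurve has $r=1$ or $2$ attaching points. The difference
contributes nothing to \eqref{integral}, because $h_*^2=0$ and
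\[
\int_{\M_{1,r}}(1-\lambda)\textstyle\sum_i\kappa_i=0\qquad(r=1,2).
\]
So the main component contributes
\[
\int_W(1-2\tau)(1+\tau)^2b_0^m+\frac1{12}\int_\Sigma(1+\tau-h_*)\,b_0^m .
\]
Its generating series is
\begin{equation}\label{maincomp}
Q^2e^{2y}\big(\tfrac1{48}y^4+\tfrac18y^3+\tfrac18y^2-\tfrac1{24}y\big).
\end{equation}

\point{The total.}\label{total}
First consider the coefficient of $Qe^y$. In $F^{(1)}$ it is $-(2+y)/24$. In
$\int(J_2+LJ_1+(c_2-L^2)J_0)$ it is $-2$, and in $\frac12\int LJ_0^2$ it is
$y$. In $F\red$ it is $0$, since the cycles are trees. This determines the
constant $-\frac1{24}$ in Lemma~\ref{zinger}.

Now consider the coefficient of $Q^2e^{2y}$. The five terms of $\Phi$,
multiplied by $48$, are as follows. The first row is the sum of \eqref{tails}
and \eqref{maincomp}.
\[
\begin{array}{l|rrrrr}
 & y^4 & y^3 & y^2 & y & 1\\ \hline
F^{(1)} & 1 & 5 & 1 & -7 & 0\\
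-\frac12\log\Jac & 0 & -24 & -84 & -24 & 0\\
\text{linear in the }J_i & 0 & 60 & 264 & 170 & -23/2\\
\text{quadratic} & 0 & -47 & -154 & -364 & 133\\
\text{cubic} & 0 & 0 & 0 & 144 & 0\\ \hline
\text{sum} & 1 & -6 & 27 & -81 & 243/2
\end{array}
\]
The sum is $48R(y)$. Hence $\sum_m\rho_m\,y^m/m!=e^{2y}R(y)$.

Finally, the potential of double lines with $m$ trees attached is
\[
\bM_m=\frac1{m!}\int_{\check\PP^2}e^{2\mu(\gamma)}\,\mu(J_0)^m .
\]
If $\eta$ is the hyperplane class of $\check\PP^2$, then
$\mu(\gamma)=s+u\eta+w\eta^2$ and $\mu(J_0)=F_v+F_t\eta$. Therefore
$\sum\rho_m\bM_m=E$. By duality, the double pencils contribute $\check E$.
Together with \eqref{almost}, this proves Theorem~\ref{main}. \qed

\end{document}
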